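\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bg}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A reflection proof of uniqueness from point measurements]
{A reflection proof that point measurements determine
the Neumann-to-Dirichlet map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35B60}
\keywords{Calder\'on problem, Neumann-to-Dirichlet map, point measurements,
reflection principle}

\begin{abstract}
Hyv\"onen, Piiroinen and Seiskari proved that the Neumann-to-Dirichlet map of a
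smooth, simply connected plane domain is determined by relative measurements
supported at one boundary point, provided that the conductivity equals one near
the boundary. This note gives a short proof of their theorem under the same
hypotheses. In a conformal parametrization of the boundary, every relative
potential is real analytic by even reflection. The theorem follows from two
applications of this fact, linked by the symmetry of the Neumann-to-Dirichlet
map. With strong unique continuation in place of analyticity, the argument also
works in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the Neumann-to-Dirichlet map $\Lambda_\sigma$ of
the equation
\begin{equation}
\label{basic}
\nabla\cdot(\sigma\nabla u)=0 \quad \text{in } D,
\end{equation}
where $D$ is a smooth bounded domain and $\sigma$ is a measurable, possibly
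anisotropic, conductivity that is the identity near $\partial D$. For simply
connected $D\subset\R^2$, Hyv\"onen, Piiroinen and Seiskari
\cite[Theorem~2.2]{HPS} showed that $\Lambda_\sigma$ is determined by the
quadratic form of $\Lambda_\sigma-\Lambda_\bg$ on the distributions supported
at a single boundary point. Here $\bg$ is the unit conductivity. Our aim is to
give a simpler proof.

The only tool is reflection. If the same current is applied to two such
conductivities, the difference of the potentials is harmonic near $\partial D$
and has zero normal derivative, however singular the current is. After a
conformal change of variables it extends evenly across the boundary, and so its
trace is constant as soon as all of its tangential derivatives vanish at one
point. Applying this to currents supported at the point removes the restriction
on where the voltage is measured. By symmetry, current and measurement can then
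be interchanged, and a second application removes the restriction on the
current.

The proof in \cite{HPS} passes through a function of two boundary points, the
bisweep data. It factorizes $\Lambda_\sigma-\Lambda_\bg$ through an interior
curve, extends the bisweep data of the disk holomorphically in two variables by
means of explicit background solutions and Hartogs' theorem, transports these
data to other domains, computes their Taylor coefficients on the diagonal, and
recovers $\Lambda_\sigma$ by a density argument for point currents. None of
these steps is needed below. The conformal map is applied to a single harmonic
function, and neither the conductivity nor the currents are transformed.

The interest of the theorem lies in the problem of Calder\'on \cite{Calderon},
which asks whether boundary measurements determine $\sigma$. For data on the
whole boundary, the basic uniqueness theorems are those of \cite{SU} in
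dimensions $n\geq3$ and of \cite{Nachman} in the plane. Bounded measurable
conductivities in the plane were treated in \cite{AP} and, in the anisotropic
case, in \cite{ALP}. For sufficiently smooth conductivities in the plane, data
on any open arc suffice \cite{IUY}.

The analytic continuation of point electrode data appears already in
\cite{HHH,HHR}. The closest sequel to \cite{HPS} is the work of Seiskari
\cite{Seiskari}, which treats infinite sets of point electrodes on piecewise
smooth boundaries and also rests on a factorization and on joint analyticity.
For data on open sets, unique continuation through a layer of known
coefficients is an established method; see Ammari and Uhlmann \cite{AU} and the
comment preceding \cite[Corollary~2.4]{Seiskari}. In particular, Alessandrini
and Kim \cite{AK} continue a kernel first in one variable and then in the
other. Our argument is a version of that scheme in which reflection lets the
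open set shrink to a point. The use of polarization and of angular derivatives
of the delta distribution is taken from \cite{HPS}.

Section~\ref{sec:main} fixes the notation and states the results. The planar
theorem is proved in Sections~\ref{sec:relative}--\ref{sec:uniqueness}.
Section~\ref{sec:higher}, on which that proof does not depend, deals with higher
dimensions.

\section{The setting and main results}
\label{sec:main}

Let $D\subset\R^n$, $n\geq2$, be a bounded domain with a
$\mathscr{C}^\infty$-boundary and exterior unit normal $\nu$. A symmetric matrix
field $\sigma\in L^\infty(D,\R^{n\times n})$ is called \emph{admissible} if
$\sigma\geq cI$ almost everywhere for some $c>0$, and if
$\Sigma:=\supp(\sigma-I)$ is a compact subset of $D$. We work with real currents
and potentials; complex ones are covered by linearity.

We write $\la\cdot,\cdot\ra$ for the pairing of distributions and smooth
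functions on $\partial D$. The subscript $\diamond$ marks the mean-free elements
of a space, i.e., those with $\la f,1\ra=0$. For a current
$f\in\mathscr{D}'_\diamond(\partial D)$, let $u_\sigma^f$ be the solution of
\eqref{basic} with $\partial u/\partial\nu=f$, which is unique up to an additive
constant, and set $\Lambda_\sigma f=u_\sigma^f|_{\partial D}$ modulo constants.
The construction of $u_\sigma^f$ is recalled in Section~\ref{sec:relative},
where we also check that the relative map
\[
R_\sigma:=\Lambda_\sigma-\Lambda_\bg
\]
takes $\mathscr{D}'_\diamond(\partial D)$ into
$\mathscr{C}^\infty(\partial D)/\R$. Thus $\la f,R_\sigma g\ra$ makes sense for
all $f,g\in\mathscr{D}'_\diamond(\partial D)$. For $z\in\partial D$, put
\[
\mathfrak{D}_z=\{f\in\mathscr{D}'_\diamond(\partial D)\ :\ \supp f\subset\{z\}\}.
\]
The main result is \cite[Theorem~2.2]{HPS}.

\begin{theorem}
\label{thm:main}
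Let $n=2$, let $D$ be simply connected, and fix $z\in\partial D$. If two
admissible conductivities $\sigma_1$ and $\sigma_2$ satisfy
\begin{equation}
\label{point}
\la f,R_{\sigma_1}f\ra=\la f,R_{\sigma_2}f\ra
\qquad\text{for all } f\in\mathfrak{D}_z,
\end{equation}
then $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$.
\end{theorem}

In such a domain, the Dirichlet-to-Neumann map determines a measurable scalar
conductivity that is bounded away from zero and infinity \cite[Theorem~1]{AP}.
It determines a bounded, symmetric and uniformly positive definite matrix
conductivity up to pushforward by an $H^1$-diffeomorphism fixing the boundary
\cite[Theorem~1]{ALP}. Since that map is the inverse of $\Lambda_\sigma$, one
obtains the following consequence, exactly as in \cite[Corollary~2.3]{HPS}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $\sigma_2$ is the pushforward of
$\sigma_1$ by an $H^1$-diffeomorphism of $D$ that fixes $\partial D$. If both
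conductivities are isotropic, they agree almost everywhere.
\end{corollary}

The authors of \cite{HPS} observe that their proof seems to be tied to the
plane. The present one adapts to other dimensions, at the price of quoting a
unique continuation theorem. We are not aware of an earlier statement of the
resulting extension.

\begin{theorem}
\label{thm:higher}
Let $n\geq3$ and let $\partial D$ be connected. If two admissible conductivities
satisfy \eqref{point} for some $z\in\partial D$, then
$\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$.
\end{theorem}

\section{Proof of the main results}
\label{sec:proof}

\subsection{The relative potential near the boundary}
\label{sec:relative}

This subsection contains only standard material, which is needed already to give
a meaning to \eqref{point}; cf.\ \cite{HHR,Seiskari}. We use two facts about the
Laplacian \cite[Chapter~2]{LM}. First, for $s\in\R$ and compact $K\subset D$, the
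map $f\mapsto\nabla u_\bg^f|_K$ is bounded from $H^s_\diamond(\partial D)$ to
$L^2(K)$. Second, if $w\in H^1(D)$ is harmonic in a fixed interior neighborhood
of $\partial D$ and has zero weak Neumann data, then $w$ is smooth up to
$\partial D$, and $\|w\|_{H^s(\partial D)}\leq C_s\|w\|_{H^1(D)}$ for every $s$.

Let $\mathscr{N}$ be the linear space of functions $w$ that are harmonic in some
interior neighborhood of $\partial D$, are smooth up to $\partial D$, and satisfy
$\partial w/\partial\nu=0$ on $\partial D$.

\begin{lemma}
\label{lem:relative}
Let $\sigma$ be admissible and $f,g\in\mathscr{D}'_\diamond(\partial D)$. Then
$R_\sigma f$ is the trace of a function in $\mathscr{N}$, and
$\la f,R_\sigma g\ra=\la g,R_\sigma f\ra$.
\end{lemma}

\begin{proof}
By the Lax--Milgram theorem, there is a unique $w\in H^1(D)/\R$ with
\[
\int_D\sigma\nabla w\cdot\nabla\varphi\dd x
=\int_\Sigma(I-\sigma)\nabla u_\bg^f\cdot\nabla\varphi\dd x
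\qquad\text{for all }\varphi\in H^1(D),
\]
and $\|\nabla w\|_{L^2(D)}\leq C\|\nabla u_\bg^f\|_{L^2(\Sigma)}$. Test functions
supported in $D$ show that $u_\bg^f+w$ solves \eqref{basic}. Test functions
vanishing near $\Sigma$ show that $w$ is harmonic in $D\setminus\Sigma$ and has
zero Neumann data. Hence $u_\sigma^f=u_\bg^f+w$ and $R_\sigma f=w|_{\partial D}$.
By the two facts above, $w\in\mathscr{N}$ and
$R_\sigma:H^{-s}_\diamond(\partial D)\to H^s(\partial D)/\R$ is bounded for
every~$s$.

For smooth $f$ and $g$, Green's formula gives
$\la f,\Lambda_\sigma g\ra=\int_D\sigma\nabla u_\sigma^g\cdot\nabla u_\sigma^f\dd x$.
This is symmetric in $f$ and $g$, and the same is true for $\bg$ in place of
$\sigma$. The symmetry of $R_\sigma$ extends to distributions by continuity,
since any two mean-free distributions lie in a common
$H^{-s}_\diamond(\partial D)$, in which the smooth elements are dense.
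\end{proof}

\subsection{Analyticity by reflection}
\label{sec:reflection}

Let $D\subset\R^2\simeq\C$ be simply connected and let $z\in\partial D$. By the
Riemann mapping theorem and the Kellogg--Warschawski theorem
\cite[Section~3.3]{Pommerenke}, there is a conformal map $\Phi$ of the unit disk
onto $D$ that extends to a $\mathscr{C}^\infty$-diffeomorphism of the closures.
After a rotation of the disk, $\Phi(1)=z$.

\begin{lemma}
\label{lem:flat}
If $w\in\mathscr{N}$ and $\la f,w|_{\partial D}\ra=0$ for all
$f\in\mathfrak{D}_z$, then $w$ is constant on $\partial D$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the function
\[
v(\theta,t)=w\big(\Phi(e^{i(\theta+it)})\big),
\qquad \theta\in\R,\quad 0\leq t<\varepsilon,
\]
is smooth, and it is harmonic for $t>0$. The change of variables preserves angles
up to the boundary, so it takes the $t$-direction at $t=0$ to the normal
direction of $\partial D$. Therefore $\partial_tv$, and with it
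$\partial_\theta\partial_tv$, vanishes at $t=0$. It follows that $v(\theta,|t|)$
is of class $\mathscr{C}^2$ and harmonic in the strip $|t|<\varepsilon$. In
particular, $\theta\mapsto v(\theta,0)$ is real analytic on $\R$.

For $j\geq1$, the distribution
\[
\varphi\mapsto\frac{\mathrm{d}^j}{\mathrm{d}\theta^j}
\varphi\big(\Phi(e^{i\theta})\big)\Big|_{\theta=0}
\]
is supported at $z$ and annihilates constants, so it belongs to
$\mathfrak{D}_z$. By hypothesis, then, $\partial_\theta^jv(0,0)=0$ for all
$j\geq1$. Hence $v(\cdot,0)$ is constant.
\end{proof}

\subsection{Uniqueness from one point}
\label{sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=R_{\sigma_1}-R_{\sigma_2}=\Lambda_{\sigma_1}-\Lambda_{\sigma_2}$. By
Lemma~\ref{lem:relative}, $T$ is symmetric and each $Tg$ is the trace of a
function in $\mathscr{N}$. Since potentials are taken modulo constants,
Lemma~\ref{lem:flat} says that for every $g\in\mathscr{D}'_\diamond(\partial D)$,
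\begin{equation}
\label{key}
\la f,Tg\ra=0\ \text{ for all } f\in\mathfrak{D}_z
\qquad\Longrightarrow\qquad Tg=0.
\end{equation}
If $f,g\in\mathfrak{D}_z$, then \eqref{point} gives
\[
2\la f,Tg\ra=\la f+g,T(f+g)\ra-\la f,Tf\ra-\la g,Tg\ra=0.
\]
Thus $T$ vanishes on $\mathfrak{D}_z$ by \eqref{key}. Now let
$g\in\mathscr{D}'_\diamond(\partial D)$ be arbitrary. For all
$f\in\mathfrak{D}_z$ we have $\la f,Tg\ra=\la g,Tf\ra=0$, and \eqref{key} yields
$Tg=0$.
\end{proof}

\begin{remark}
The same proof shows that equality of the bisweep data
$\la\delta_x-\delta_y,R_\sigma(\delta_x-\delta_y)\ra$ for all $x,y$ in an
infinite set $\Gamma\subset\partial D$ forces $T=0$; cf.\
\cite[Remark~2.4]{HPS} and \cite[Theorem~2.2]{Seiskari}. Fix $y\in\Gamma$ and
replace $\mathfrak{D}_z$ by $\{\delta_x-\delta_y\}_{x\in\Gamma}$. Then
\eqref{key} still holds, because a periodic real analytic function that takes one
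value infinitely often in a period is constant. In the polarization step, use
$f-g$ instead of $f+g$.
\end{remark}

\subsection{Generalization to higher dimensions}
\label{sec:higher}

Here we use the strong unique continuation theorem of Garofalo and Lin \cite{GL}:
if $A$ is a symmetric, uniformly elliptic and Lipschitz matrix field on a ball
$B\subset\R^n$ centered at the origin, and $v\in H^1(B)$ is a weak solution of
$\nabla\cdot(A\nabla v)=0$ with $\int_{|x|<r}v^2\dd x=O(r^N)$ as $r\to0$ for
every $N$, then $v=0$. The reduction to this theorem by reflection is standard;
for boundary unique continuation in less regular domains, see \cite{AE,TZ}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The dimension entered the proof of Theorem~\ref{thm:main} only through
Lemma~\ref{lem:flat}, so it suffices to prove that lemma for $n\geq3$ and
connected $\partial D$. Subtracting a constant, we may assume that $w(z)=0$.

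Let $y\in\R^{n-1}$ be local coordinates on $\partial D$ centered at $z$, and let
$t\geq0$ be the distance to $\partial D$. In the boundary normal coordinates
$(y,t)$, the Euclidean metric has the block form $\operatorname{diag}(h(y,t),1)$
with $h$ smooth. Thus
\begin{equation}
\label{normal}
\nabla\cdot(A\nabla w)=0,\qquad \partial_tw(y,0)=0,
\qquad\text{where } A=\sqrt{\det h}\,\operatorname{diag}(h^{-1},1).
\end{equation}
We claim that $\partial_y^\alpha\partial_t^kw(0,0)=0$ for all $\alpha$ and $k$.
For $k=0$ this is the hypothesis of the lemma together with $w(z)=0$, and for
$k=1$ it is the boundary condition. For $k\geq2$, solve \eqref{normal} for
$\partial_t^2w$ and differentiate. This expresses
$\partial_y^\alpha\partial_t^kw$ linearly, with smooth coefficients, through
derivatives of order less than $k$ in $t$. The claim follows by induction on~$k$.

By Taylor's theorem, the even extension $w(y,|t|)$ vanishes to infinite order at
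the origin. It is a weak solution for the Lipschitz coefficient $A(y,|t|)$,
because $A$ is block diagonal and the flux $\sqrt{\det h}\,\partial_tw$ vanishes
at $t=0$. By \cite{GL}, $w$ vanishes near $z$. For small $\varepsilon$, the layer
$\{x\in D:\operatorname{dist}(x,\partial D)<\varepsilon\}$ is diffeomorphic to
$\partial D\times(0,\varepsilon)$, hence connected, and $w$ is harmonic in it.
Therefore $w$ vanishes in this layer, and by continuity on $\partial D$.
\end{proof}

\end{document}
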